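\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of modular density\\ in the Musielak-Orlicz-Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ahmida, Chlebicka, Gwiazda and
Youssfi~\cite{ACGY} that $C_0^\infty(\rn)$ is modularly dense in $W^mL_M(\rn)$ and
norm dense in $W^mE_M(\rn)$. One pointwise inequality bounds the modular of the
mollification error by its $L^1$-norm and a tail integral. No convex minorant,
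Jensen inequality or uniform integrability is needed.

The two companion theorems of~\cite{ACGY}, on domains with the segment property,
are false as stated, and we give counterexamples. The same inequality proves
corrected versions. These cover Lipschitz domains, bounded or not, and in the
Orlicz case all domains with the segment property.
\end{abstract}

\section{Introduction and statement of the results}

Without the $\Delta_2$-condition, smooth functions need not be norm dense in an
Orlicz-Sobolev space. Gossez~\cite{G} showed that they are still dense for modular
convergence. Ahmida, Chlebicka, Gwiazda and Youssfi~\cite{ACGY} treated modular
functions $M(x,s)$ that depend on the point. Their result has three forms: on
$\rn$ (Theorem~1), up to the boundary of a domain (Theorem~2), and with zero
boundary values (Theorem~3). We quote statements and numbers from the arXiv
version of that paper.

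Our purpose is to reduce all three to one elementary estimate,
Lemma~\ref{lem:main}. We prove the first form at full strength, under slightly
weaker assumptions. The other two cannot be proved as stated, because they are
false (Theorem~\ref{th:false}). We prove them with added hypotheses, none of
which can simply be dropped.

\subsection*{The Musielak-Orlicz spaces and the Lavrentiev phenomenon}

The general theory is presented in~\cite{Mu,HH}. The model cases are the Orlicz
functions $M(s)$, the variable exponent $s^{p(x)}$ and the double phase function
$s^p+a(x)s^q$. If $M$ varies too quickly in $x$, smooth functions are not dense,
and an energy may have a larger infimum over them than over the whole space.
Examples are due to Zhikov~\cite{Z}, to Esposito, Leonetti and Mingione~\cite{ELM},
and to Balci, Diening and Surnachev~\cite{BDS}. A density theorem must therefore
limit the oscillation of $M(\cdot,s)$ in terms of~$s$.

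\subsection*{Approximation results in the Musielak-Orlicz spaces}

The proof in~\cite{ACGY} takes the infimum of $M$ over a small ball and compares
it with its second conjugate. Jensen's inequality then bounds the modular of a
mollification. Convergence is a separate step, which uses the density of bounded
functions and the continuity of their translations.

Later work changed the assumptions on $M$, but a Jensen inequality for the local
infimum remained the standard tool; see \cite[Chapter~4]{HH}
and~\cite{BC,BGS,KZ1,HO}. The shortest version we know is that of H\"ast\"o and Ok
\cite[Lemma~3.3]{HO}, written for doubling integrands. It uses the second
conjugate, its equivalence with the infimum (quoted from~\cite{HH}), Jensen's
inequality and Vitali's theorem. Several of these papers treat anisotropic
functions, or larger ranges of exponents when $m=1$. We do not address those
extensions.

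Two ingredients of our proof are known. The first is to bring in the regularity of
$M$ through a supremum bound on the mollification, as in~\cite{Z,ELM,ACGY}. The
second is to discard the values of a function below half of its average and then
use the monotonicity of $M(x,s)/s$. This device is familiar from estimates of
maximal functions, see e.g.~\cite{MMOS}. It also underlies the affine minorants of
Kami\'nska and \.Zyluk \cite[Lemma~2.11]{KZ1}. Our contribution is to split at a
level set by the \emph{error} of the approximation. A large error then involves
only large values of the function. One inequality thus replaces the convex
minorant, the Jensen step and the separate convergence argument.

\subsection*{The framework}

Let $\Omega\subset\rn$ be open and let $m\ge1$.

\begin{definition}[$N$-function]
A function $M:\Omega\times[0,\infty)\to[0,\infty)$, measurable in $x$ and with
$\operatorname{ess\,inf}_xM(x,1)>0$, is an $N$-function if the following holds for
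a.e.~$x$. The function $M(x,\cdot)$ is convex and strictly increasing, $M(x,0)=0$,
and $M(x,s)/s$ tends to $0$ as $s\to0$ and to $\infty$ as $s\to\infty$.
\end{definition}

We write
\[
\rho_A(f)=\int_AM(x,|f(x)|)\,dx,\qquad \rho=\rho_\Omega,\qquad
M^*(x,\sigma)=\sup_{s\ge0}\,(s\sigma-M(x,s)).
\]
A function $f$ belongs to $L_M(\Omega)$ if $\rho(f/\lambda)<\infty$ for some
$\lambda>0$, and to $E_M(\Omega)$ if this holds for all $\lambda>0$. Asking the
same of all weak derivatives of order at most $m$ defines $W^mL_M(\Omega)$ and
$W^mE_M(\Omega)$. The norm is
$\|u\|=\inf\{\lambda>0:\sum_{|\alpha|\le m}\rho(D^\alpha u/\lambda)\le1\}$.
We say that $u_k\to u$ \emph{modularly} if there is one $\lambda>0$ such that
$\rho(D^\alpha(u_k-u)/\lambda)\to0$ for all $|\alpha|\le m$.

The space $W_0^mL_M(\Omega)$ is the closure of $C_0^\infty(\Omega)$ in
$W^mL_M(\Omega)$ for the weak-$*$ topology, which is generated by the functionals
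$u\mapsto\int_\Omega b\,D^\alpha u\,dx$ with $b\in E_{M^*}(\Omega)$ and
$|\alpha|\le m$. Restrictions to $\Omega$ of functions in $C_0^\infty(\rn)$ form
the space $C_0^\infty(\overline\Omega)$.

\subsubsection*{Assumptions}

We use one assumption on $M$, with a parameter $p\in[1,\infty)$.
\begin{itemize}
\item[$(H_p)$] There are $c_0>0$ and $\vp:[0,\frac12]\times[0,\infty)\to[0,\infty)$,
nondecreasing in each variable, such that
\begin{align}
&M(x,s)\ge c_0s^p &&\text{for a.e. }x\in\Omega\text{ and all }s\ge1,\label{growth}\\
&M(x,s)\le\vp(|x-y|,s)\,M(y,s)&&\text{for }x,y\in\Omega,\ |x-y|\le\tfrac12,\ s\ge1,
\label{comp}\\
&\limsup_{\ve\to0^+}\vp(\ve,c\,\ve^{-N/p})<\infty&&\text{for every }c>0.\label{bal}
\end{align}
\end{itemize}
Condition $(\mathcal M2)$ of~\cite{ACGY} consists of \eqref{comp} for all $s\ge0$
and $x,y\in\overline\Omega$, together with \eqref{bal} for $p=1$. It implies
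$(H_1)$, since \eqref{growth} with $p=1$ follows from convexity. The alternative
hypothesis there is $M(x,s)\ge c_0s^p$ for all $s$ together with $(\mathcal M2p)$,
the version of $(\mathcal M2)$ with $p>1$. It implies $(H_p)$. We do not need to
assume their condition $(\mathcal M1)$, the integrability of each $M(\cdot,c)$ on
compact subsets of $\Omega$.

In~\cite{ACGY}, $\Omega$ has the \emph{segment property} if $\overline\Omega$ is
covered by finitely many open sets $\theta_i$ with vectors $z_i\ne0$ such that
$(\overline\Omega\cap\theta_i)+tz_i\subset\Omega$ for $0<t<1$. We also need to know
how much room such a shift creates.

\begin{definition}[$\vp$-segment property]\label{def:seg}
The set $\Omega$ has the $\vp$-segment property if for each point of
$\overline\Omega$ there are a bounded open neighbourhood $\theta$, a vector $z$
with $|z|\le1$, and a $1$-Lipschitz function $\kappa$ on some interval $(0,t_0]$,
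with $0<\kappa(t)\le t$, such that
\begin{align}
&(\overline\Omega\cap\theta)+B(tz,\kappa(t))\subset\Omega&&\text{for }0<t\le t_0,
\label{room}\\
&\limsup_{t\to0^+}\vp\big(2t,c\,\kappa(t)^{-N/p}\big)<\infty&&\text{for every }c>0.
\label{link}
\end{align}
\end{definition}

The segment property always gives \eqref{room} for some $\kappa$, so the new
requirement is \eqref{link}. This claim and the following examples are checked in
the Appendix.

\subsubsection*{Examples}
\begin{enumerate}
\item Under $(H_p)$, every Lipschitz domain has the $\vp$-segment property. Here
Lipschitz means that near each boundary point $\Omega$ is the epigraph of a
Lipschitz function in suitable coordinates. The domain may be unbounded.
\item If $\vp$ is bounded, the segment property implies the $\vp$-segment
property. This includes the Orlicz case, where $\vp=1$.
\item The function $s^p+a(x)s^q$, with $1<p<q$ and $0\le a\in C^{0,\gamma}$,
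satisfies $(H_p)$ if $q/p\le1+\gamma/N$.
\item The function $s^{p(x)}$, with $p(\cdot)>1$ log-H\"older continuous, satisfies
$(H_1)$. It matters here that \eqref{comp} is required only for $s\ge1$; see
\cite[Proposition~4.13]{KZ1}.
\end{enumerate}

\subsection*{The results}

In Theorems~\ref{th:rn}--\ref{th:zero} and Corollary~\ref{cor}, $M$ is an
$N$-function satisfying $(H_p)$ for some $p\ge1$. The first theorem contains
\cite[Theorem~1]{ACGY} under both of its sets of hypotheses.

\begin{theorem}\label{th:rn}
Let $\Omega=\rn$.
\begin{itemize}
\item[1)] $C_0^\infty(\rn)$ is norm dense in $W^mE_M(\rn)$.
\item[2)] Every $u\in W^mL_M(\rn)$ is the modular limit of a sequence in
$C_0^\infty(\rn)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th:bar}
Let $\Omega$ have the $\vp$-segment property.
\begin{itemize}
\item[1)] $C_0^\infty(\overline\Omega)$ is norm dense in $W^mE_M(\Omega)$.
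\item[2)] Every $u\in W^mL_M(\Omega)$ is the modular limit of a sequence in
$C_0^\infty(\overline\Omega)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th:zero}
Let $\Omega$ have the $\vp$-segment property, and suppose that
\begin{equation}\label{star}
M^*(\cdot,c)\text{ is integrable on bounded subsets of }\Omega\text{ for every }c>0.
\end{equation}
Then every $u\in W_0^mL_M(\Omega)$ is the modular limit of a sequence in
$C_0^\infty(\Omega)$.
\end{theorem}

Condition \eqref{star} is automatic in the Orlicz case. It is also automatic when
$p>1$, because $M(x,s)\ge c_0(s^p-1)$ makes $M^*(\cdot,c)$ bounded.

The main lemma also yields the statement posed as \cite[Conjecture~1]{ACGY}.

\begin{corollary}\label{cor}
Let $\Omega$ be any open set. Suppose that $u\in W^{m,1}(\Omega)$ has compact
support in $\Omega$ and that $D^\alpha u\in L_M(\Omega)$ for $|\alpha|=m$. Then the
mollifications of $u$ converge to $u$ in $W^{m,1}(\Omega)$, and their derivatives
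of order $m$ converge modularly in $L_M(\Omega)$.
\end{corollary}

Theorems~2 and~3 of~\cite{ACGY} assume the segment property without \eqref{link},
and the latter asks for \eqref{star} only on compact subsets of $\Omega$. This is
not enough.

\begin{theorem}\label{th:false}
Let $m=1$. Each of the following occurs for some bounded domain $\Omega$ with the
segment property and some $N$-function $M$ satisfying $(\mathcal M1)$ and
$(\mathcal M2)$.
\begin{itemize}
\item[a)] $N=3$, and some $u\in W^1E_M(\Omega)$ is not a modular limit of functions
in $C_0^\infty(\overline\Omega)$.
\item[b)] $N=3$, and some $u\in W_0^1L_M(\Omega)$ is not a modular limit of
functions in $C_0^\infty(\Omega)$.
\item[c)] $\Omega=(0,1)$, $M^*$ satisfies $(\mathcal M1)$, and some
$u\in W_0^1L_M(\Omega)$ is not a modular limit of functions in $C_0^\infty(\Omega)$.
\end{itemize}
In a) and b) we also have $M(x,s)\ge c_0s^{5/4}$ for all $s\ge0$, condition
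$(\mathcal M2p)$ with $p=5/4$, and \eqref{star}.
\end{theorem}

The step that fails in a) and b) is \cite[Lemma~10]{ACGY}. Its proof bounds the
infimum of $M$ over a ball of radius at most $\ve_i$ about $x$ by $M(y,\cdot)$,
although $y$ lies near the shifted point $x+r_iz_i$. At a cusp $\ve_i$ is much
smaller than $r_i$. Kami\'nska and \.Zyluk~\cite{KZ2} noted that translations are
an obstacle in these spaces and worked with $C^1$ boundaries instead. We know of no
earlier counterexample to the two theorems.

\subsection*{Organization of the paper}

Section~\ref{sec:back} fixes the mollifiers, Section~\ref{sec:aux} contains the
main estimate, and Section~\ref{sec:proofs} derives
Theorems~\ref{th:rn}--\ref{th:zero}. The Appendix contains the proofs of the
examples, of a lemma for unbounded domains, of Corollary~\ref{cor} and of
Theorem~\ref{th:false}. Theorem~\ref{th:rn} uses nothing from the Appendix.

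\section{Background}\label{sec:back}

Functions on $\Omega$ are extended by zero. By convexity, $M(x,s)/s$ is
nondecreasing in $s$. Since $M(x,\cdot)$ is increasing, for $f_i\ge0$ and
$\lambda_i>0$ we have
\begin{equation}\label{sum}
|f|\le\sum_i\lambda_if_i\quad\Longrightarrow\quad
\rho\Big(\frac{f}{\sum_i\lambda_i}\Big)\le\rho\big(\max_if_i\big)\le\sum_i\rho(f_i).
\end{equation}
By \eqref{growth}, $L_M(\Omega)\subset L^p_{\rm loc}(\rn)$. By \eqref{comp}, each
$M(\cdot,s)$ is bounded on bounded subsets of $\Omega$, since such a set is covered
by finitely many balls of radius $\frac12$ centred in $\Omega$. In particular
$C_0^\infty(\overline\Omega)\subset W^mE_M(\Omega)$.

Fix $J\in C_0^\infty(B(0,1))$ with $J\ge0$ and $\int J=1$. Let $|z|\le1$, and let
$\kappa$ be a $1$-Lipschitz function with $0<\kappa(t)\le t$ that satisfies
\eqref{link}. For small $t>0$ put
\[
T_tf(x)=\int J(y)\,f\big(x+tz+\kappa(t)y\big)\,dy .
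\]
Ordinary mollification is the case $z=0$, $\kappa(t)=t$, where \eqref{link} is
just \eqref{bal}. The operator $T_t$ is convolution with a smooth probability
density supported in $B(0,2t)$. Hence it does not increase the $L^1$-norm, and
$T_tf\to f$ in $L^1_{\rm loc}(\rn)$ for locally integrable $f$. H\"older's
inequality gives
\begin{equation}\label{sup}
T_t|f|(x)\le\|J\|_{L^{p'}}\,\|f\|_{L^p(B(x,2t))}\,\kappa(t)^{-N/p}.
\end{equation}

\section{Auxiliary results}\label{sec:aux}

\begin{lemma}\label{lem:main}
Let $A\subset\Omega$ be bounded and open, and let $\rho(f)<\infty$. There is $K$
such that, for all small $t$ and all $L\ge1$,
\begin{equation}\label{main}
\rho_A\Big(\frac{T_tf-f}{3}\Big)\le\sup_{A}M(\cdot,L)\,\|T_tf-f\|_{L^1(A)}
+(1+K)\int_{\{|f|>L\}}M(x,|f|)\,dx .
\end{equation}
Consequently $\rho_A((T_tf-f)/3)\to0$ as $t\to0$.
\end{lemma}

\begin{proof}
By \eqref{sup} and \eqref{link} there are $c$ and $K$ such that, for small $t$,
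$T_t|f|\le c\,\kappa(t)^{-N/p}$ on $A$ and $\vp(2t,c\,\kappa(t)^{-N/p})\le K$. Put
$G=M(\cdot,|f|)\one_{\{|f|>L\}}$. For a.e.\ $x\in A$ we show that
$s=|T_tf(x)-f(x)|/3$ satisfies
\begin{equation}\label{point}
M(x,s)\le M(x,L)\,s+G(x)+K\,T_tG(x).
\end{equation}
If $s\le L$, the first term suffices. If $L<s\le|f(x)|$, the second does.

Otherwise $s>L$ and $T_t|f|(x)\ge3s-|f(x)|\ge2s$. In particular
$1\le s\le c\,\kappa(t)^{-N/p}$. The function $g=|f|\one_{\{|f|>s\}}$ is at least
$|f|-s$, so $T_tg(x)\ge s$. For a.e.\ $y\in B(x,2t)$ with $g(y)\ne0$, we get from
\eqref{comp} and the monotonicity of $M(y,s)/s$ that
\[
\frac{M(x,s)}{s}\,g(y)\le K\,\frac{M(y,s)}{s}\,|f(y)|\le K\,M(y,|f(y)|)=K\,G(y).
\]
Averaging in $y$ gives $M(x,s)\le\frac{M(x,s)}{s}\,T_tg(x)\le K\,T_tG(x)$, which
proves \eqref{point}.

Integrate \eqref{point} over $A$ to obtain \eqref{main}. For the last claim let
$t\to0$ and then $L\to\infty$.
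\end{proof}

The second lemma is needed only for unbounded domains other than $\rn$. There it
keeps $\lambda$ independent of the partition of unity.

\begin{lemma}\label{lem:low}
Let $A\subset\Omega$ be bounded and open, and let $f\in W^1L_M(\Omega)$. Suppose
that, after extension by zero, $\nabla f$ is the weak gradient of $f$ in an open
set $V$ that contains $A+B(tz,\kappa(t))$ for all small $t$. Then
$\rho_A(\Lambda(T_tf-f))\to0$ as $t\to0$, for every $\Lambda>0$.
\end{lemma}

\section{Proofs of main results}\label{sec:proofs}

What remains is the classical cut-off and partition of unity, as in
\cite[Chapter~3]{AF} and~\cite{G}. Let $u\in W^mL_M(\Omega)$, write
$u_\beta=D^\beta u$, and put $U=\max_{|\beta|\le m}|u_\beta|$. After dividing $u$
by a constant we may assume that $\rho(U)<\infty$. We shall then obtain modular
convergence with $\lambda=8$.

Take $\chi\in C_0^\infty(B(0,2))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,1)$, and
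put $\chi_R=\chi(\cdot/R)$. We only use $R$ so large that
$\sum_{0\ne\beta\le\alpha}\binom\alpha\beta|D^\beta\chi_R|\le1$ for all
$|\alpha|\le m$.

\subsubsection*{Proof of Theorem~\ref{th:rn}}

Let $T_t$ be ordinary mollification and put $v=\chi_RT_tu\in C_0^\infty(\rn)$. Then
$v-u=\chi_R(T_tu-u)-(1-\chi_R)u$. For $|\alpha|\le m$ the Leibniz rule gives
\[
|D^\alpha(v-u)|\le2\max_{|\beta|\le m}|T_tu_\beta-u_\beta|\,\one_{B(0,2R)}
+2U\one_{\{|x|\ge R\}} .
\]
By \eqref{sum} with weights $6$ and $2$,
\[
\rho\Big(\frac{D^\alpha(v-u)}{8}\Big)\le
\sum_{|\beta|\le m}\rho_{B(0,2R)}\Big(\frac{T_tu_\beta-u_\beta}{3}\Big)
+\rho\big(U\one_{\{|x|\ge R\}}\big).
\]
The last term is small for large $R$. For fixed $R$, the sum tends to $0$ with $t$
by Lemma~\ref{lem:main}. This proves~2).

If $u\in W^mE_M(\rn)$, the argument applies to $8ku$ for every $k\ge1$. It gives
$v\in C_0^\infty(\rn)$ with $\sum_{|\alpha|\le m}\rho(D^\alpha(v-8ku)/8)\le1$, so
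$\|v/(8k)-u\|\le1/k$. This proves~1).\qed

\subsubsection*{Proof of Theorem~\ref{th:bar}}

Cover the compact set $\overline\Omega\cap\supp\chi_R$ by sets
$\theta_1,\dots,\theta_n$ from Definition~\ref{def:seg}, with data $z_i,\kappa_i$
and operators $T_t^i$. Choose nonnegative $\psi_i\in C_0^\infty(\theta_i)$ with
$\sum_i\psi_i=\chi_R$ on $\overline\Omega$, and put
\[
v=\sum_{i=1}^n\psi_i\,T_t^iu\in C_0^\infty(\rn),\qquad
e_{i,\beta}=|T_t^iu_\beta-u_\beta|\,\one_{\Omega\cap\theta_i}.
\]
For $x\in\Omega\cap\theta_i$, the kernel that defines $T_t^iu(x)$ is a test
function in $\Omega$, by \eqref{room}. Hence $D^\beta T_t^iu=T_t^iu_\beta$ on
$\Omega\cap\theta_i$. In $\Omega$ we have
$v-u=\sum_i\psi_i(T^i_tu-u)-(1-\chi_R)u$ and $\sum_i\psi_i\le1$. The Leibniz rule
therefore gives
\[
|D^\alpha(v-u)|\le\max_ie_{i,\alpha}+C_R\max_{i,\,|\beta|<m}e_{i,\beta}
+2U\one_{\{|x|\ge R\}},
\]
where $C_R$ does not depend on $t$. (If $\Omega$ is bounded, one fixed $R$ removes
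the last term, and Lemma~\ref{lem:main} already gives convergence with
$\lambda=3+3C_R$.) By \eqref{sum} with weights $3$, $3$ and $2$,
\[
\rho\Big(\frac{D^\alpha(v-u)}{8}\Big)\le\sum_i\rho\Big(\frac{e_{i,\alpha}}3\Big)
+\sum_{i,\,|\beta|<m}\rho\Big(\frac{C_R\,e_{i,\beta}}3\Big)
+\rho\big(U\one_{\{|x|\ge R\}}\big).
\]
Choose $R$ large and then let $t\to0$. The first sum tends to $0$ by
Lemma~\ref{lem:main}, and the second by Lemma~\ref{lem:low} with $V=\Omega$. This
proves~2), and 1) follows as in Theorem~\ref{th:rn}.\qed

\subsubsection*{Proof of Theorem~\ref{th:zero}}

Let $\zeta\in C_0^\infty(\rn)$ and $|\alpha|\le m$. By \eqref{star}, the
restrictions of $\zeta$ and $D^\alpha\zeta$ belong to $E_{M^*}(\Omega)$. The
identity
\[
\int_\Omega u\,D^\alpha\zeta\,dx=(-1)^{|\alpha|}\int_\Omega\zeta\,D^\alpha u\,dx
\]
therefore passes from $u\in C_0^\infty(\Omega)$ to $u\in W_0^mL_M(\Omega)$. Thus
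the $u_\alpha$ are the weak derivatives of $u$ on all of $\rn$.

Now repeat the previous proof with $-z_i$ in place of $z_i$ in the definition of
$T^i_t$. The identity $D^\beta T_t^iu=T_t^iu_\beta$ holds everywhere and
Lemma~\ref{lem:low} applies with $V=\rn$, so the estimates are unchanged. Let
$F_i\subset\theta_i$ be a compact neighbourhood of $\supp\psi_i$. For small $t$,
\[
\supp(\psi_iT_t^iu)\subset(\overline\Omega\cap F_i)+tz_i-\kappa_i(t)\supp J .
\]
By \eqref{room} this is a compact subset of $\Omega$. Hence
$v\in C_0^\infty(\Omega)$.\qed

\section*{Appendix}

\subsubsection*{Proofs of Examples}

Suppose that $\Omega$ has the segment property. Given a point of
$\overline\Omega\cap\theta_i$, take a ball $\theta$ about it with
$\overline\theta\subset\theta_i$, and put $z=z_i/|z_i|$ and
\[
\kappa(t)=\min\big\{t,\ \dist\big((\overline\Omega\cap\overline\theta)+tz,\
\rn\setminus\Omega\big)\big\}.
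\]
This function is $1$-Lipschitz. It is positive for $0<t<|z_i|$ by compactness, and
it satisfies \eqref{room}.
\begin{enumerate}
\item At a boundary point take for $z$ the upward unit vector of the epigraph, and
at an interior point take $z=0$. Then \eqref{room} holds with $\kappa(t)=\delta t$
for a small $\delta>0$, and \eqref{link} follows from \eqref{bal}.
\item For bounded $\vp$, condition \eqref{link} holds with any $\kappa$.
\item Take $\vp(r,s)=1+[a]_\gamma r^\gamma s^{q-p}$, as in~\cite{ACGY}. Then
\eqref{bal} holds if $\gamma\ge N(q-p)/p$.
\item If $|p(x)-p(y)|\le C/\log(1/|x-y|)$, take
$\vp(r,s)=\max\{1,s\}^{C/\log(1/r)}$ and $\vp(0,s)=1$. Then
$\vp(\ve,c\,\ve^{-N})\to e^{CN}$.
\end{enumerate}

\subsubsection*{Proof of Lemma~\ref{lem:low}}

We may assume that $g=|\nabla f|$ satisfies $\rho(g)<\infty$. For $x\in A$ and
small $0<r<t$,
\[
|T_tf(x)-T_rf(x)|\le2\int_r^tT_\sigma g(x)\,d\sigma .
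\]
For smooth $f$ this follows by integrating along the $2$-Lipschitz curves
$\sigma\mapsto x+\sigma z+\kappa(\sigma)y$, where $r\le\sigma\le t$ and
$y\in\supp J$. These curves stay in a compact subset of $V$, so the general case
follows by approximation in $W^{1,1}_{\rm loc}(V)$. Letting $r\to0$ gives
$|T_tf-f|\le2\int_0^tT_\sigma g\,d\sigma$ a.e.\ in $A$.

By \eqref{sum} and Lemma~\ref{lem:main}, for small $\sigma$,
\[
\rho_A(T_\sigma g/4)\le\rho_A((T_\sigma g-g)/3)+\rho(g)\le1+\rho(g).
\]
For small $t$ with $8\Lambda t\le1$, convexity and Fubini's theorem now give
\[
\rho_A\big(\Lambda(T_tf-f)\big)\le8\Lambda\int_0^t\rho_A(T_\sigma g/4)\,d\sigma
\le8\Lambda t\,(1+\rho(g)).
\]
The right-hand side tends to $0$ with $t$.\qed

\subsubsection*{Proof of Corollary~\ref{cor}}

For small $t$ the mollifications are supported in a fixed bounded open subset $A$
of $\Omega$. They commute with derivatives and converge in $W^{m,1}(\Omega)$. Apply
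Lemma~\ref{lem:main} to $D^\alpha u/\lambda$ for $|\alpha|=m$ and a large
$\lambda$.\qed

\subsubsection*{Proof of Theorem~\ref{th:false}}

Part a) adapts Zhikov's configuration of two cones with a common vertex~\cite{Z}.
Part b) uses a Cantor set; for such sets in Lavrentiev examples see~\cite{BDS}. We
first describe what the two constructions share. Write
$x=(x',x_3)\in\R^2\times\R$.

\medskip\noindent\emph{The domains.}
Let $g:\R^2\to[-1,1]$ be continuous, and constant outside a compact subset of
$(-3,3)^2$. Put
\[
\Omega_g=\{x\in(-3,3)^3:\ x_3>g(x')\}.
\]
This domain has the segment property. Near a point of $\overline{\Omega_g}$ in the
open cube, use a short upward vector. Near the other points, $\Omega_g$ coincides
with a box.

\medskip\noindent\emph{The $N$-functions.}
Let $\tau$ be nondecreasing, with $\tau(\sigma)=\sigma^{1/4}$ on $[0,1]$ and
$\sigma^{1/4}\le\tau(\sigma)\le4\sigma^4$ on $[1,\infty)$. Put
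\[
\mu(x,\sigma)=\min\{\tau(\sigma),\,|x_3|^{-12}\sigma^{1/4}\},\qquad
M(x,s)=\int_0^s\mu(x,\sigma)\,d\sigma,
\]
where $\mu=\tau$ if $x_3=0$. On $[-3,3]^3$,
\begin{equation}\label{Mbounds}
c_0s^{5/4}\le M(x,s)\le\min\{s\,\tau(s),\ |x_3|^{-12}s^{5/4}\}.
\end{equation}
So $M$ is an $N$-function that satisfies $(\mathcal M1)$ and \eqref{star}. If
$r=|x-y|\le\frac12$, then $|y_3|\le2\max\{|x_3|,r\}$, and therefore
\[
\frac{\mu(x,\sigma)}{\mu(y,\sigma)}
\le2^{12}\max\{1,\ r^{12}\sigma^{-1/4}\tau(\sigma)\}
\le2^{12}(1+4r^{12}\sigma^4)=:\vp(r,\sigma).
\]
Integration gives $M(x,s)\le\vp(r,s)M(y,s)$ for all $s\ge0$. Since
$\vp(\ve,c\,\ve^{-3})=2^{12}(1+4c^4)$, both $(\mathcal M2)$ and $(\mathcal M2p)$
hold.

\medskip\noindent\emph{A test for modular convergence.}
Let $b,s_0\ge0$ be measurable functions with $b(x)\le\mu(x,s_0(x))$ and
$bs_0\in L^1(\Omega)$. Then
\begin{equation}\label{test}
\rho(f_k/\lambda)\to0\quad\Longrightarrow\quad\int_\Omega(1+b)|f_k|\,dx\to0 .
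\end{equation}
Indeed, $f_k\to0$ in $L^{5/4}$ by \eqref{Mbounds}, hence in $L^1$ and in measure.
Now use $bs\le b\min\{s,s_0\}+M(x,s)$ with $s=|f_k|/\lambda$, and dominated
convergence.

\medskip\noindent\textbf{Part a).}
Take $\tau(\sigma)=\sigma^3$ for $\sigma\ge1$, and $\Omega=\Omega_g$ with
\[
g(x')=\min\big\{(|x_2|-|x_1|)_+^{1/16},\ (1-|x'|)_+\big\}.
\]
Inside $B(0,\frac12)$ the domain is $\{x_3>0,\ |x_2|<|x_1|+x_3^{16}\}$. It consists
of two wedges joined by a thin neck. Let $\psi\in C_0^\infty(B(0,\frac12))$ equal
$1$ on $B(0,\frac14)$, and put
\[
u(x)=\psi(x)\max\{-1,\min\{1,\,x_1/x_3^{16}\}\}.
\]
This function is bounded and locally Lipschitz in $\Omega$. Its gradient is bounded
outside the neck $\{x\in\Omega\cap B(0,\frac12):|x_1|\le x_3^{16}\}$. In the neck
$|\nabla u|\le Cx_3^{-16}$, so \eqref{Mbounds} gives
$M(x,|\nabla u|/\lambda)\le C_\lambda x_3^{-32}$ for every $\lambda>0$. The section
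of the neck at height $x_3$ has area at most $8x_3^{32}$. Hence
$u\in W^1E_M(\Omega)$.

Let $B^\pm$ be the balls of radius $\frac1{100}$ about $(\pm\frac18,0,\frac18)$. The
cones $\Gamma^\pm=\{ty:0<t\le1,\ y\in B^\pm\}$ lie in $\Omega\cap B(0,\frac14)$, and
$u=\pm1$ on $\Gamma^\pm$. Let $v\in C_0^\infty(\R^3)$. Integrate
$|v(y)-v(0)|\le\int_0^1|\nabla v(ty)|\,dt$ over $y\in B^\pm$ and substitute $x=ty$.
Since $t\ge|x|$, this gives
\[
\int_{B^\pm}|v-v(0)|\,dy\le\int_{\Gamma^\pm}|\nabla v|\,|x|^{-2}\,dx .
\]
Put $b=|x|^{-2}\one_{\Gamma^+\cup\Gamma^-}$. As $\nabla u=0$ on the cones,
\[
2\le|v(0)-1|+|v(0)+1|\le C\int_\Omega\big(|u-v|+b\,|\nabla(u-v)|\big)\,dx,
\]
with $C$ independent of $v$. For $s_0=|x|^{-2/3}$ we have $b\le\mu(x,s_0)$, and
$bs_0\le|x|^{-8/3}$ is integrable. By \eqref{test}, no sequence of such functions
$v$ converges to $u$ modularly.

\medskip\noindent\textbf{Part b).}
\emph{Step 1: a Cantor set.}
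Let $S$ be the set of integers in $\bigcup_{k\ge0}(8^k,2\cdot8^k]$, and let
$\mathcal J=\{8^k:k\ge0\}$. Let $\nu(j)$ be the number of integers in $[1,j]$
outside $S$, and put $a_j=4^{\nu(j)}$. We have $\nu(j)\ge6j/7$ for
$j\in\mathcal J$, and hence $\nu(j)\ge3j/7$ for all $j$. Thus
\begin{equation}\label{aj}
2^{6j/7}\le a_j\le4^j\quad(j\ge0),\qquad\qquad
a_{2j}=a_j\ge2^{3j/2}\quad(j\in\mathcal J).
\end{equation}
Define $\tau(\sigma)=a_j$ for $2^{(j-1)/2}<\sigma\le2^{j/2}$, $j\ge1$. By
\eqref{aj} it obeys the required bounds.

Starting from $\Sigma_0=[0,1]^2$, we form sets $\Sigma_j$ made of closed squares of
side $2^{-j}$. In each square of $\Sigma_{j-1}$, keep all four quarters if
$j\in S$, and only the lower left quarter otherwise. Then $\Sigma_j$ has area
$1/a_j$. Put
\[
\Sigma=\bigcap_j\Sigma_j,\qquad F=\Sigma\times\{0\},\qquad d=\dist(\cdot,\Sigma).
\]
With $h(r)=\min\{1,(2-r)_+\}$, let $\zeta_j=h(2^jd)$. Then
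$|\nabla\zeta_j|\le2^j$, and $\supp\zeta_j$ has area at most $25/a_j$.

\smallskip\noindent\emph{Step 2: the domain and the function.}
For $l\ge1$ take $\xi_l\in C_0^\infty((-2^{2-l},0))$ with $0\le\xi_l\le1$ and
$\xi_l=1$ near $[-2^{1-l},-2^{-l}]$. By \eqref{Mbounds} and \eqref{aj}, for
$j\in\mathcal J$,
\[
\int_{\R^3}M\big(x,|\nabla(\zeta_j(x')\xi_l(x_3))|\big)\,dx
\le C_l\,2^{5j/4}/a_j\le C_l\,2^{-j/4}.
\]
Choose $j_1<j_2<\cdots$ in $\mathcal J$ with $C_l2^{-j_l/4}\le2^{-l}$, and put
$w(x)=\sup_l\zeta_{j_l}(x')\xi_l(x_3)$. Near any point outside $F$ only finitely
many terms are nonzero. So $w$ is locally Lipschitz off $F$, and
$\int M(x,|\nabla w|)\,dx\le\sum_l2^{-l}=1$.

Let $\omega:[0,\infty)\to[0,1]$ be continuous and nondecreasing, with $\omega(0)=0$
and $\omega(2^{-j_l})=2^{1-l}$ for $l\ge1$. Take $\Omega=\Omega_g$ with
$g=-\omega\circ d$, and note that $\Omega\cap F=\emptyset$. Let
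$\psi\in C_0^\infty((-1,2)^3)$ equal $1$ on $[0,1]^3$, and put $u=\psi(1-w)$. Then
$u\in W^1L_M(\Omega)$, and $u=1$ on $[0,1]^2\times(0,1]$.

The function $u$ vanishes near every point $x\notin\Omega\cup F$. To see this we
may assume that $x\in\supp\psi$. Then $-1<x_3<0$ and $\omega(d(x'))\le|x_3|$. Pick
$l$ with $2^{-l}\le|x_3|<2^{1-l}$. Then $d(x')<2^{-j_l}$, so $w=1$ near $x$.

\smallskip\noindent\emph{Step 3: $u\in W_0^1L_M(\Omega)$.}
For $j\in\mathcal J$ put $\eta_j(x)=\zeta_j(x')h(2^j|x_3|)$. This function equals
$1$ near $F$. Hence $(1-\eta_j)u$ is Lipschitz with compact support in $\Omega$,
and it belongs to $W_0^1L_M(\Omega)$ by mollification. The support of $\eta_j$ has
measure at most $100\cdot2^{-j}/a_j$, and $|\nabla\eta_j|\le2^{j+1}$. By
\eqref{Mbounds} and \eqref{aj},
\[
\rho(\nabla\eta_j/2)\le100\,\tau(2^j)/a_j=100\,a_{2j}/a_j=100 .
\]
Thus the functions $\eta_ju$ are bounded in $W^1L_M(\Omega)$, and the measures of
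their supports tend to $0$.

Any such sequence tends to $0$ in the weak-$*$ topology. Indeed, suppose that
$\rho(f_j)\le1$ and that $f_j=0$ outside a set $Z_j$, where $|Z_j|\to0$. For
$b\in E_{M^*}(\Omega)$ and every $\Lambda>0$, Young's inequality gives
\begin{equation}\label{weak}
\Lambda\int_\Omega|f_jb|\,dx\le1+\int_{Z_j}M^*(x,\Lambda|b|)\,dx\longrightarrow1 .
\end{equation}
It follows that $u\in W_0^1L_M(\Omega)$.

\smallskip\noindent\emph{Step 4: $u$ is not a modular limit.}
Let $v\in C_0^\infty(\Omega)$, and let $\bar v_j$ be its mean over
$\Sigma_j\times\{2^{-j}\}$. Since $v$ vanishes near $F$, we have $\bar v_j=0$ for
large $j$. The sets $P_j=\Sigma_j\times(2^{-j-1},2^{-j})$, $j\ge0$, are disjoint
subsets of $\Omega$.

For a square $Q$ of $\Sigma_j$, let $X=Q\times(2^{-j-1},2^{-j})$, and let $v_X$ be
the mean of $v$ over this box. The trace and Poincar\'e inequalities give
$\int_{\partial X}|v-v_X|\le C\int_X|\nabla v|$, where $C$ is independent of $j$ by
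scaling. The set $\Sigma_{j+1}$ occupies the same fraction, $1$ or $\frac14$, of
every $Q$. Summing over $Q$ therefore gives
\[
|\bar v_j-\bar v_{j+1}|\le Ca_j\int_{P_j}|\nabla v|\,dx .
\]
The trace inequality also gives $|1-\bar v_0|\le C\int_{P_0}(|1-v|+|\nabla v|)\,dx$.
Put $b=\sum_ja_j\one_{P_j}$. Since $u=1$ on every $P_j$, adding these estimates
yields
\[
1\le C\int_\Omega\big(|u-v|+b\,|\nabla(u-v)|\big)\,dx .
\]
Take $s_0=\sum_j2^{j/2}\one_{P_j}$. On $P_j$ we have $x_3^{-12}\ge2^{12j}\ge a_j$,
so $\mu(x,s_0)=a_j=b$. Moreover $\int bs_0\,dx=\sum_j2^{j/2}2^{-j-1}<\infty$. By
\eqref{test}, no sequence in $C_0^\infty(\Omega)$ converges to $u$ modularly.

\medskip\noindent\textbf{Part c).}
On $\Omega=(0,1)$ take the $N$-function $M(x,s)=\sqrt{1+s^2}-1+xs^2$. Since
$s^2\le(2+s)(\sqrt{1+s^2}-1)$, condition $(\mathcal M2)$ holds with
$\vp(r,s)=1+r(2+s)$. The bounds $M(x,s)\le2s^2$ and $M^*(x,c)\le c^2/(4x)$ give
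$(\mathcal M1)$ for $M$ and for $M^*$.

Let $u(x)=1-x$ and $u_j(x)=\min\{1-x,jx\}$. Then
$u_j\in W_0^{1,2}(0,1)\subset W_0^1L_M(0,1)$. Moreover $u_j=u$ outside $(0,1/j)$,
and
\[
\rho(u_j')\le\int_0^{1/j}(j+xj^2)\,dx+2\le4 .
\]
By \eqref{weak}, $u\in W_0^1L_M(0,1)$. On the other hand, modular convergence
implies convergence in $W^{1,1}(0,1)$, by Jensen's inequality for
$\sqrt{1+s^2}-1$. It therefore preserves the boundary value $0$, whereas
$u(0)=1$.\qed

\begin{thebibliography}{99}

\bibitem{AF} R.~A. Adams, J.~J.~F. Fournier, \emph{Sobolev Spaces}, 2nd ed.,
Academic Press, 2003.

\bibitem{ACGY} Y.~Ahmida, I.~Chlebicka, P.~Gwiazda, A.~Youssfi, Gossez's
approximation theorems in Musielak-Orlicz-Sobolev spaces, \emph{J. Funct. Anal.}
275 (2018), 2538--2571; arXiv:1711.06145.

\bibitem{BDS} A.~Kh. Balci, L.~Diening, M.~Surnachev, New examples on Lavrentiev
gap using fractals, \emph{Calc. Var. Partial Differential Equations} 59 (2020),
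Paper No.~180.

\bibitem{BC} M.~Borowski, I.~Chlebicka, Modular density of smooth functions in
inhomogeneous and fully anisotropic Musielak-Orlicz-Sobolev spaces,
\emph{J. Funct. Anal.} 283 (2022), 109716.

\bibitem{BGS} M.~Bul\'{\i}\v{c}ek, P.~Gwiazda, J.~Skrzeczkowski, On a range of
exponents for absence of Lavrentiev phenomenon for double phase functionals,
\emph{Arch. Ration. Mech. Anal.} 246 (2022), 209--240; arXiv:2110.13945.

\bibitem{ELM} L.~Esposito, F.~Leonetti, G.~Mingione, Sharp regularity for
functionals with $(p,q)$ growth, \emph{J. Differential Equations} 204 (2004),
5--55.

\bibitem{G} J.-P. Gossez, Some approximation properties in Orlicz-Sobolev spaces,
\emph{Studia Math.} 74 (1982), 17--24.

\bibitem{HH} P.~Harjulehto, P.~H\"ast\"o, \emph{Orlicz Spaces and Generalized
Orlicz Spaces}, Lecture Notes in Math. 2236, Springer, 2019.

\bibitem{HO} P.~H\"ast\"o, J.~Ok, Optimal approximation results for non-standard
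growth functionals in the super-dimensional case, arXiv:2611.15428 (2026).

\bibitem{KZ1} A.~Kami\'nska, M.~\.Zyluk, Density of smooth functions in
Musielak-Orlicz-Sobolev spaces $W^{k,\Phi}(\Omega)$, arXiv:2305.10602 (2023).

\bibitem{KZ2} A.~Kami\'nska, M.~\.Zyluk, Density of compactly supported smooth
functions $C_C^\infty(\R^d)$ in Musielak-Orlicz-Sobolev spaces
$W^{1,\Phi}(\Omega)$, arXiv:2305.10605 (2023).

\bibitem{MMOS} F.-Y. Maeda, Y.~Mizuta, T.~Ohno, T.~Shimomura, Boundedness of
maximal operators and Sobolev's inequality on Musielak-Orlicz-Morrey spaces,
\emph{Bull. Sci. Math.} 137 (2013), 76--96.

\bibitem{Mu} J.~Musielak, \emph{Orlicz Spaces and Modular Spaces}, Lecture Notes in
Math. 1034, Springer, 1983.

\bibitem{Z} V.~V. Zhikov, On Lavrentiev's phenomenon, \emph{Russian J. Math. Phys.}
3 (1995), 249--269.

\end{thebibliography}
\end{document}
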